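\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dchi}{\,d\chi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{On the multitangent hyperplanes of closed curves in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Fabricius-Bjerre formula, in the projective form due to Blomme, from plane curves to analytic curves in $\RR P^n$ for every $n$. Bitangents are replaced by hyperplanes with $n$ tangency points, and nodes by linear relations between points of the curve and of its asymptotes. For real algebraic curves we obtain a signed de Jonqui\`eres formula, with no assumption of smoothness, genericity or transversality. We also find all the values of the signed count for smooth plane curves of any degree, and show by reducible examples that its positivity fails in every even dimension $n\geqslant4$.
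\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with hyperplanes tangent at several points to a curve in $\RR P^n$, $n\geqslant1$. A \textit{curve} $C$ is a real analytic map $\gamma:S\to\RR P^n$, where $S$ is a finite union of circles, none of which is sent into a hyperplane. We fix a hyperplane at infinity $H_\infty$, and write $a$ for the number of points of $S$ where $C$ meets $H_\infty$ with odd multiplicity. The tangent line at a transverse intersection point with $H_\infty$ is called an \textit{asymptote}.

Take first a generic plane curve with $N$ nodes and $i$ flexes. Let $t_+$ (resp.\ $t_-$) be the number of bitangents for which the two tangent arcs are on the same side (resp.\ on opposite sides) in the affine chart. Blomme \cite[Theorem 3.2]{Blo} proved that
\begin{equation}\label{eq-plane}
t_+-t_--\frac i2=N+\frac{a(a-2)}2-\sum_T(|C\cap T|-1),
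\end{equation}
where $T$ runs over the asymptotes. The case $a=0$ is the theorem of Fabricius-Bjerre \cite{FB}. Other versions in dimension two were given by Weiner \cite{Wei}, Pignoni \cite{Pig} and Thompson \cite{Tho}. In higher dimension, the closest works we know are those of Ozawa \cite{Oza} and Banchoff-Gaffney-McCrory \cite{BGM} on tritangent planes of generic affine space curves, and Sedykh's relations between the strata of generic fronts \cite{Sed}.

Our main result extends \eqref{eq-plane} to every dimension. Let $H$ be a hyperplane with affine equation $s$, tangent to $C$ at $l$ points with intersection multiplicities $v_1,\dots,v_l\geqslant2$. When $v_j$ is even, $s$ has a constant sign $\epsilon_j$ on $C$ near the tangency point. For odd $n$, we choose a base point $o$ and normalize the equation by $s(o)>0$. A generic curve has finitely many hyperplanes with $\sum(v_j-1)=n$, and we count them as follows:
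\begin{equation}\label{eq-tau}
\tau(C)=\sum_H 2^{\,l-n}\prod_{j=1}^l(-1)^{\lfloor (v_j-1)/2\rfloor}\prod_{v_j\text{ even}}\epsilon_j .
\end{equation}
A hyperplane with $n$ tangency points thus counts for $\epsilon_1\cdots\epsilon_n$. For $n=2$, $\tau(C)$ is the left-hand side of \eqref{eq-plane}.

Up to the term $-a/2$, the right-hand side of \eqref{eq-plane} counts the double points of the union of $C$ and its asymptotes, the asymptotes being taken negatively. In even dimension, we replace double points by \textit{relations}
$$c_1p_1+\dots+c_kp_k=0,\qquad c_1+\dots+c_k=0,\qquad c_j\neq0,$$
taken up to a common factor, between affine points of $C$ or of its asymptotes, with at most one point on each asymptote. In odd dimension, we use instead the ways to write $o$ as an affine combination $\sum c_jp_j$. Such a relation has \textit{weight} $k$. Its \textit{sign} is that of $c_1\cdots c_k$, changed once for each point on an asymptote. Relations involving derivatives of $\gamma$ are also allowed, see Section \ref{sec-euler}. Let $R$ be the set of relations whose weight has the parity of $n$. It is usually infinite, and we measure it with the Euler characteristic.

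\begin{theom}[\ref{theo-analytic}]
For a generic curve $C$ in $\RR P^n$,
$$\tau(C)=\frac{\nu(0)}2-(-1)^n\int_R\sgn(\mu)\,\nu(\mu)\dchi(\mu).$$
The numbers $\nu$ are given explicitly by \eqref{eq-nu}. They depend only on $n$, $a$ and the combinatorial type of the relation, and they vanish in weight greater than $n$.
\end{theom}

For $n=2$ this is \eqref{eq-plane}. In $\RR^4$, the role of the nodes is played by the planar quadrilaterals inscribed in the curve, convex and non-convex ones having opposite signs.

Now let $\CCC$ be a real algebraic curve. The number of its complex $n$-tangent hyperplanes is given by de Jonqui\`eres' formula. Let $\rho(\CCC)$ be the number of real ones, each counted with the product of the signs $\epsilon_j$ at its real tangency points. This count was introduced for plane quartics by Larson-Vogt \cite{LV}. Blomme \cite[Section 4]{Blo} computed it for generic smooth or nodal plane curves, by adding Klein's formula to \eqref{eq-plane}. Signed counts of this kind for canonical curves are due to Kummer \cite{Kum}. We treat all curves. Relations may now involve pairs of conjugate points, and we let $w_k$ be the signed Euler characteristic \eqref{eq-w} of the relations of weight $k$, with $w_0=1$.

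\begin{theom}[\ref{theo-algebraic}]
For a real algebraic curve $\CCC$ of degree $d$ and genus $g$ in $\PP^n$,
$$\rho(\CCC)=\sum_{0\leqslant j\leqslant n/2}\kappa_j\,w_{n-2j},\qquad\text{where}\quad\sum_{j\geqslant0}\kappa_jt^j=(1+t)^g(1-t)^{\,n-1-\frac{d-a}2}.$$
\end{theom}

Here the curve may be singular or reducible, and may meet $H_\infty$ in any way. Degenerate tangencies are counted with explicit multiplicities. The statement is therefore more general than that of \cite{Blo} even in the plane.

For smooth quartics, Larson-Vogt conjectured that $\rho\in\{0,2,4,6,8\}$. This was proved by Kummer-McKean \cite{KM}, and Blomme showed that $\rho$ is even and non-negative in any degree. Proposition \ref{prop-range} completes this: the values taken in degree $d$ are exactly the even integers from $0$ to $d(d-2)$ if $d$ is even, and from $0$ to $d(d-3)$ if $d$ is odd. In contrast, Theorem \ref{theo-negative} shows that $\rho$ is unbounded below in each even dimension $n\geqslant4$, even without real points at infinity.

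We do not follow a moving tangent as in \cite{FB,Blo}. Both formulas come from one identity between Euler integrals. The use of such integrals for real tangents goes back to Viro's proof of Klein's formula \cite{Vir}, and Blomme-Brugall\'e-Garay \cite{BBG} used them for another signed count of bitangents. Our identity rests on the Fourier-Sato transform of constructible functions, see \cite{KS,Bro}. The idea of isolating the most singular members of a linear system by a change of variable in a generating series is taken from Kool-Shende-Thomas \cite{KST}.

Some questions remain. We work with analytic curves, whereas \cite{Blo} allows plane curves of class $C^1$, and we have not looked for the minimal regularity. The curves of Theorem \ref{theo-negative} are reducible, and we do not give irreducible examples. Finally, we only work over $\RR$.

\section{Relations and Euler integration}\label{sec-euler}

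All sets and maps in this section are globally subanalytic. We use the additive Euler characteristic $\chi$, see \cite[Chapter 4]{vdD} and \cite{Vir}. It is invariant under bijections in this category, and $\chi(\RR^k)=(-1)^k$. Hence $\chi(\RR^*)=-2$, while circles, half-open intervals and closed half-spaces have $\chi=0$. A function $\phi$ with finitely many values has an integral $\int\phi\dchi=\sum_t t\,\chi(\phi^{-1}(t))$, and Fubini's theorem holds. In particular, the set of $l$-element subsets of a set $A$ has Euler characteristic $\binom{\chi(A)}{l}$. Power series are integrated coefficientwise, and $[u^k]$ denotes the coefficient of $u^k$.

The next lemma is the standard multiplicativity of the Fourier-Sato transform. We include its short proof.

\begin{lem}\label{lem-mult}
For $1\leqslant i\leqslant l$, let $\ell_i$ be a linear form on a finite-dimensional real vector space $W_i$, and let $\phi_i$ be a constructible function on $W_i$ invariant under positive dilations. Then
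$$\int_{W_1\times\dots\times W_l}\phi_1\cdots\phi_l\,\one_{\ell_1+\dots+\ell_l\geqslant0}\dchi=\prod_{i=1}^l\int_{W_i}\phi_i\one_{\ell_i\geqslant0}\dchi .$$
\end{lem}

\begin{proof}
Integrating along the fibers of the $\ell_i$, we reduce to the case where $W_i=\RR$ and $\ell_i=t_i$ is the coordinate. By linearity, we may assume that each $\phi_i$ is the indicator function of $\RR_{<0}$, $\{0\}$ or $\RR_{>0}$. If $\RR_{<0}$ does not occur, all the inequalities hold automatically and the two sides agree. Suppose it occurs for $i=1$. The right-hand side is then zero. For fixed $t_2,\dots,t_l$, the conditions $t_1<0$ and $\sum t_i\geqslant0$ define an empty or half-open interval, so the left-hand side is zero too.
\end{proof}

We treat two settings at once.
\begin{itemize}[label=$\circ$]
\item In the \textit{analytic setting}, $\gamma:S\to\RR P^n$ is a curve, and we put $Y=S$.
\item In the \textit{algebraic setting}, $\gamma:X\to\PP^n$ is a real morphism from a smooth projective real curve, possibly disconnected, such that no component of $X(\CC)$ is sent into a hyperplane. This is what we call a \textit{real algebraic curve} $\CCC$. Singular curves enter through their normalization. We set $d=\deg\gamma^*\mathcal O(1)$ and define $g$ by $\chi(X(\CC))=2-2g$. We put $S=X(\RR)$ and let $Y\supset S$ be the quotient of $X(\CC)$ by conjugation. Thus $\chi(Y\setminus S)=1-g$.
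\end{itemize}
Let $V$ be the space of linear forms on $\RR^{n+1}$, seen as sections of $\gamma^*\mathcal O(1)$, so that $\PP(V)$ is the space of real hyperplanes. Fix an equation $s_\infty\in V$ of $H_\infty$. Let $Z\subset S$ be the set of the $a$ points where $s_\infty$ vanishes to odd order. For odd $n$, we fix a non-zero vector $o\in\RR^{n+1}=V^*$ and set $\eta(s)=\sgn s(o)$. For even $n$, we set $\eta(s)=1$.

Let $p\in S$, let $x$ be a local coordinate centered at $p$, and let $e$ be the order of $s_\infty$ at $p$. For a local section $s$, we write
$$x^{2\lfloor e/2\rfloor}\frac{s}{s_\infty}=\sum_jf_jx^j .$$
The sum starts at $j=-1$ if $p\in Z$, and at $j=0$ otherwise. Let $v_p=v_p(s)$ be the order of this series. It is the order of $s$ at $p$, lowered by one if $p\in Z$. If $v_p$ is even, we set $\epsilon_p=\sgn f_{v_p}$, which is the sign of $s/s_\infty$ on a punctured neighborhood of $p$. For $p\in Y\setminus S$, we choose one of the two points above $p$, a holomorphic coordinate and a trivialization. We then write $s=\sum_{j\geqslant0}f_jx^j$, and again $v_p$ is the order.

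A \textit{term} at $p$ is a non-zero real linear form on jets of sections at $p$. It has a weight and a sign.
\begin{itemize}[label=$\circ$]
\item For $p\in S$, a term is $\sum_{j<m}c_jf_j$, with $c_j\in\RR$ and $c_{m-1}\neq0$. Its weight is $m$, which can be zero only if $p\in Z$. Its sign is $(-1)^{\lfloor m/2\rfloor}(\sgn c_{m-1})^m$ if $p\notin Z$, and the opposite if $p\in Z$.
\item For $p\notin S$, a term is $\mathrm{Re}\sum_{j<m}c_jf_j$, with $c_j\in\CC$ and $c_{m-1}\neq0$. Its weight is $2m$ and its sign is $(-1)^m$.
\end{itemize}
These do not depend on the choices. Indeed, a real change of coordinate multiplies $\sgn c_{m-1}$ by $(\pm1)^{m-1}$, and $m(m-1)$ is even.

A \textit{distribution} $\mu$ is a finite, possibly empty, formal sum of terms at distinct points of $Y$. Its weight $|\mu|$ is the sum of their weights, and $\sgn(\mu)$ is the product of their signs. Note that
\begin{equation}\label{eq-parity}
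\sgn(\lambda\mu)=(\sgn\lambda)^{|\mu|}\sgn(\mu)\qquad\text{for }\lambda\in\RR^*.
\end{equation}
Each distribution induces a linear form $\mu|_V\in V^*$. The set of \textit{relations} is
$$R=\begin{cases}\{\mu\neq0:\ \mu|_V=0,\ |\mu|\text{ even}\}/\RR^*&\text{if $n$ is even,}\\ \{\mu:\ \mu|_V=o,\ |\mu|\text{ odd}\}&\text{if $n$ is odd.}\end{cases}$$
By \eqref{eq-parity}, the sign is well defined on $R$. Distributions of bounded weight involve boundedly many points and jets of bounded order, so they form a globally subanalytic set. For $k\geqslant1$, let $R_k\subset R$ be the set of relations of weight $k$ with no term of weight zero. We set
\begin{equation}\label{eq-w}
w_k=-(-1)^n\int_{R_k}\sgn(\mu)\dchi(\mu),\qquad w_0=1 .
\end{equation}

\begin{expl}\label{ex-weight-one}
Assume that $\gamma|_S$ is transverse to $H_\infty$, and view the $s/s_\infty$ as affine functions on $\RR^n$. A term of weight one at $p\notin Z$ is $c_0$ times the evaluation at $\gamma(p)$. Near $p\in Z$, the curve has an affine expansion $\gamma_{-1}x^{-1}+\gamma_0+\cdots$, and its asymptote is $\gamma_0+\RR\gamma_{-1}$. Hence a term $c_{-1}f_{-1}+c_0f_0$ of weight one is $c_0$ times the evaluation at a point of the asymptote. This gives the relations described in the introduction.
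\end{expl}

We now choose two series $\alpha,\beta\in\ZZ[[u^2]]$. Suppose that a distribution $\mu$ has $l$ terms of positive weight at points of $S$ and $j$ terms of weight zero, and that $h$ points of $Z$ carry no term. We set
$$\omega(\mu)=u^{|\mu|}\alpha^l\beta^j(1-2\beta)^h .$$
For $s\in V$, we consider the following integral over all distributions:
$$E(s)=\int\sgn(\mu)\,\omega(\mu)\,\one_{\mu(s)\geqslant0}\dchi(\mu)\ \in\ZZ[[u]].$$
We first compute $E(s)$ from the zeros of $s$, and then its integral over $\PP(V)$ from the relations. Put $B_\delta=\sum_{i=0}^\delta(-u^2)^i$, with $B_{-1}=0$. For $p\in S$ with $v_p\geqslant0$, put
\begin{equation}\label{eq-F}
F_p=\begin{cases}(1-\epsilon_pu)(B_\delta+\epsilon_puB_{\delta-1})&\text{if }v_p=2\delta,\\ (1-u^2)B_\delta&\text{if }v_p=2\delta+1.\end{cases}
\end{equation}

\begin{prop}\label{prop-product}
We have $E(0)=1$. For $s\neq0$, we have $E(s)=E'(s)\prod_{p\in S}\Psi_p$, where
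$$\Psi_p=\frac{1-\beta}{\sqrt{1-\alpha^2u^2}},\qquad\frac{1+\alpha(F_p-1)}{\sqrt{1-\alpha^2u^2}},\qquad\frac{1+\alpha(F_p-1)}{1-\epsilon_p\alpha u}$$
according to whether $v_p$ is equal to $-1$, odd and positive, or even. In the analytic setting $E'(s)=1$, and in the algebraic setting
$$E'(s)=(1+u^2)^{1-g}\prod_{p\in Y\setminus S}B_{v_p}.$$
\end{prop}

The products are finite, since the factors with $v_p=0$ are equal to $1$.

\begin{proof}
We start with the local integrals. Let $K_m(p)$ be the integral of the sign over the terms of weight $m$ at $p$ that are non-negative on $s$. Write $v=v_p$, with $v=\infty$ if $s=0$.

Let $p\in S$. If $v<m-1$, we integrate first over $c_v$. It runs over a closed half-line, so $K_m=0$. If $v\geqslant m-1$, the inequality is $c_{m-1}f_{m-1}\geqslant0$ and the other coefficients are free. They contribute $(-1)^{m-1}$, the extra coefficient at a point of $Z$ being compensated by the extra sign. The integral of $(\sgn c)^m$ over $\{c\neq0:cf_{m-1}\geqslant0\}$ is $-\sgn f_{m-1}$ for odd $m$. For even $m$, it is $-1$ if $f_{m-1}\neq0$, and $-2$ otherwise. Therefore
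$$K_{2i+1}=\begin{cases}-(-1)^i\epsilon_p&\text{if }v=2i,\\0&\text{otherwise,}\end{cases}\qquad K_{2i}=\begin{cases}0&\text{if }v<2i-1,\\(-1)^i&\text{if }v=2i-1,\\2(-1)^i&\text{if }v>2i-1.\end{cases}$$
This includes $K_0$ when $p\in Z$. It follows that
$$1+\sum_{m\geqslant1}K_mu^m=\begin{cases}2B_\delta-1-\epsilon_pu(-u^2)^\delta&\text{if }v=2\delta\geqslant0,\\2B_\delta-1+(-u^2)^{\delta+1}&\text{if }v=2\delta+1\geqslant1.\end{cases}$$
This is $F_p$, because $B_\delta=1-u^2B_{\delta-1}$. Define the local factor
$$\Phi_p=1+\alpha\sum_{m\geqslant1}K_mu^m\ \ \text{if }p\notin Z,\qquad\Phi_p=1-2\beta+\beta K_0+\alpha\sum_{m\geqslant1}K_mu^m\ \ \text{if }p\in Z.$$
The two expressions agree when $v\geqslant0$, and they equal $1+\alpha(F_p-1)$ if moreover $s\neq0$. When $v=-1$, we get $\Phi_p=1-\beta$.

Let now $p\notin S$. As before, $K_{2m}=0$ if $v<m-1$. It also vanishes if $v>m-1$, since $\chi(\CC^*)=0$. If $v=m-1$, then $c_{m-1}$ runs over a closed half-plane minus the origin, so $K_{2m}=-(-1)^m$. The local factor is thus
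$$\Phi_p=1+\sum_{m\geqslant1}K_{2m}u^{2m}=1-(-u^2)^{v+1}=(1+u^2)B_v,$$
and it equals $1$ if $s=0$.

Next we assemble the local factors. Fix the points carrying the terms of $\mu$, and the weights of these terms. By Lemma \ref{lem-mult}, the integral of $\sgn(\mu)\one_{\mu(s)\geqslant0}$ over the coefficients is the product of the corresponding $K_m(p)$. Summing over the weights, we get
$$E(s)=\prod_{p\in Z}\Phi_p\cdot\int\prod_{p\in P}(\Phi_p-1)\dchi(P),$$
where $P$ runs over the finite subsets of $Y\setminus Z$. Since $\sum_l\binom{\chi}{l}(\Phi-1)^l=\Phi^\chi$, we obtain
$$E(s)=\prod_\Phi\Phi^{\,\chi(\{p\in Y:\ \Phi_p=\Phi\})},$$
the product being over the finitely many values of the local factor.

If $s=0$, the local factor is constant on $S$ and equal to $1$ elsewhere. As $\chi(S)=0$, we get $E(0)=1$. If $s\neq0$, the set $Y\setminus S$ contributes $E'(s)$. The set $\{p\in S:v_p=0\}$ is a union of circles and open arcs, on each of which $\Phi_p=1-\epsilon\alpha u$ for a constant sign $\epsilon$. A circle contributes $1$. An arc contributes $(1-\epsilon\alpha u)^{-1}$, and we assign the square root of this series to each of its two ends. Around a point $p$ with $v_p\neq0$, the two adjacent signs are opposite if $v_p$ is odd, and both equal to $\epsilon_p$ if $v_p$ is even. This gives the denominators of the $\Psi_p$.
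\end{proof}

\begin{prop}\label{prop-duality}
For $k\equiv n\bmod2$, the function $\eta(s)[u^k]E(s)$ is well defined on $\PP(V)$, and
$$\int_{\PP(V)}\eta(s)\,[u^k]E(s)\dchi=[u^k]\left(\frac{1+\omega(0)}2-(-1)^n\int_R\sgn(\mu)\,\omega(\mu)\dchi\right).$$
\end{prop}

\begin{proof}
Only the distributions with $|\mu|\leqslant k$ and $|\mu|\equiv k\bmod 2$ contribute to $[u^k]E(s)$. By \eqref{eq-parity}, replacing $s$ by $\lambda s$ multiplies this coefficient by $(\sgn\lambda)^k$. This gives the first claim. Let $I$ be the integral to compute. We integrate $\eta(s)[u^k]E(s)$ over $V$ and exchange the integrals over $s$ and $\mu$.

Assume that $n$ is even. The set $\{s\in V:\mu(s)\geqslant0\}$ is a closed half-space unless $\mu|_V=0$, in which case it has Euler characteristic $(-1)^{n+1}=-1$. Separating $s=0$ on one side and $\mu=0$ on the other, we find
$$[u^k]E(0)-2I=-[u^k]\left(\omega(0)-2\int_R\sgn(\mu)\,\omega(\mu)\dchi\right).$$
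We conclude with $E(0)=1$.

Assume that $n$ is odd. If $\mu|_V\notin\RR o$, each level set of $s\mapsto s(o)$ meets $\{\mu(s)\geqslant0\}$ in a closed half-space, so $\int_V\eta(s)\one_{\mu(s)\geqslant0}\dchi=0$. If $\mu|_V=\lambda o$, this integral is
$$(-1)^n\int_\RR\sgn(t)\one_{\lambda t\geqslant0}\dchi(t)=\sgn\lambda .$$
For $\lambda\neq0$, write $\mu=\lambda\mu_1$ with $\mu_1\in R$. Then $\sgn(\lambda)\sgn(\mu)=\sgn(\mu_1)$, so
$$-2I=-2\,[u^k]\int_R\sgn(\mu)\,\omega(\mu)\dchi.$$
This is the statement, as $1+\omega(0)$ is an even series.
\end{proof}

\section{A Fabricius-Bjerre Theorem in any dimension}

We work here in the analytic setting. The \textit{index} of a hyperplane $H=\{s=0\}$ is
$$\ind(H)=\sum_{p:\ v_p\geqslant2}(v_p-1).$$
A dimension count shows that having index $k$ imposes $k$ conditions on $H$ for a general curve. Accordingly, we say that $C$ is \textit{generic} if no hyperplane has index greater than $n$, and finitely many have index $n$. We define $\tau(C)$ by \eqref{eq-tau}, where $H$ runs over the hyperplanes of index $n$ and $v_1,\dots,v_l$ are the $v_p\geqslant2$. If $n$ is odd, the hyperplanes through $o$ count for zero.

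We make the choice
$$\alpha=\frac2{1+u^2},\qquad\beta=\frac{2u^2}{1+u^2},$$
and set $\nu(\mu)=2^{-n}[u^n]\omega(\mu)$. Explicitly, if $\mu$ has $l$ terms of positive weight and $j$ terms of weight zero, and $h$ points of $Z$ carry no term, then
\begin{equation}\label{eq-nu}
\nu(\mu)=2^{\,l+j-n}\,[u^{\,n-|\mu|-2j}]\ \frac{(1-3u^2)^h}{(1+u^2)^{l+j+h}} .
\end{equation}
In particular $\nu(\mu)=0$ if $|\mu|+2j>n$, and $\nu(\mu)=2^{l-n}$ on $R_n$. The value $\nu(0)$ corresponds to $|\mu|=l=j=0$ and $h=a$.

\begin{theo}\label{theo-analytic}
For a generic curve $C$ in $\RR P^n$,
$$\tau(C)=\frac{\nu(0)}2-(-1)^n\int_R\sgn(\mu)\,\nu(\mu)\dchi(\mu).$$
\end{theo}

\begin{proof}
We show that with our choice of $\alpha$ and $\beta$, the series $E(s)$ is a polynomial of degree $\ind(H)$. We have
$$1-\epsilon\alpha u=\frac{(1-\epsilon u)^2}{1+u^2},\qquad\sqrt{1-\alpha^2u^2}=\frac{1-u^2}{1+u^2}=1-\beta,$$
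and
$$1+\alpha(F_p-1)=\frac{2F_p-(1-u^2)}{1+u^2}.$$
The factors of Proposition \ref{prop-product} are then the following.
\begin{itemize}[label=$\circ$]
\item If $v_p=-1$, then $\Psi_p=1$.
\item If $v_p=2\delta+1\geqslant1$, then $\Psi_p=2B_\delta-1$.
\item If $v_p=2\delta$, then \eqref{eq-F} and $B_\delta=1-u^2B_{\delta-1}$ give
$$\Psi_p=\frac{2B_\delta+2\epsilon_puB_{\delta-1}-1-\epsilon_pu}{1-\epsilon_pu}=1+2\epsilon_puB_{\delta-1}.$$
\end{itemize}
Thus $\Psi_p=1$ when $v_p\leqslant1$. When $v_p\geqslant2$, it is a polynomial of degree $v_p-1$. Its leading coefficient is $2(-1)^{\lfloor(v_p-1)/2\rfloor}$, multiplied by $\epsilon_p$ if $v_p$ is even.

Hence $E(s)$ has degree $\ind(H)$. As $C$ is generic, the function $2^{-n}\eta(s)[u^n]E(s)$ is supported on the finitely many hyperplanes of index $n$, where its values are the summands of \eqref{eq-tau}. Its Euler integral is therefore $\tau(C)$, and the result follows from Proposition \ref{prop-duality} with $k=n$.
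\end{proof}

\begin{remark}
Genericity only serves to turn the left-hand side into a finite sum. The formula holds for every curve if $\tau(C)$ is defined as $2^{-n}\int_{\PP(V)}\eta(s)[u^n]\prod_p\Psi_p\dchi$.
\end{remark}

\begin{expl}\label{ex-plane}
Let $C$ be an immersed plane curve, generic and in general position with respect to the line at infinity. Then $\nu(0)=-a$. A single term of weight zero is never a relation, so only $R_2$ contributes to the integral. A single term of weight two would be a cusp or a flex at infinity, which are excluded. By Example \ref{ex-weight-one}, the elements of $R_2$ are then:
\begin{itemize}[label=$\circ$]
\item the $N$ nodes, with sign $-1$;
\item the affine intersection points of $C$ with an asymptote, with sign $+1$;
\item the $\binom a2$ intersection points of two asymptotes, with sign $-1$.
\end{itemize}
All of them have $\nu=1$. We get $\tau(C)=w_2-\frac a2$ with $w_2=N+\binom a2-\sum_T(|C\cap T|-1)$, which is \eqref{eq-plane}.
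\end{expl}

\begin{expl}
Let $C$ be a generic curve in $\RR^n$, and let $w_{k,l}$ be the contribution to $w_k$ of the relations with $l$ terms. The formula becomes
$$\tau(C)=\sum_{\substack{1\leqslant l\leqslant k\leqslant n\\ k\equiv n\bmod2}}2^{\,l-n}\binom{-l}{(n-k)/2}w_{k,l}.$$
Assume that $C$ is embedded in $\RR^4$. Let $t_{v_1\cdots v_l}$ be the number of hyperplanes with multiplicities $v_1,\dots,v_l$ at their tangency points, counted with the sign $\prod_{v_j\text{ even}}\epsilon_j$. Then
$$t_{2222}-\tfrac12t_{322}+\tfrac14t_{33}-\tfrac14t_{42}+\tfrac18t_5=w_{4,4}+\tfrac12w_{4,3}+\tfrac14w_{4,2}+\tfrac18w_{4,1}.$$
If no four points of $C$ are collinear, the relations of weight four with four terms are the coplanar quadruples with no three points on a line. Their sign is $+1$ exactly when they are in convex position. Hence
$$w_{4,4}=\chi(\text{non-convex quadruples})-\chi(\text{convex quadruples}).$$
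\end{expl}

\section{Applications to real algebraic curves}

Let $\CCC$ be a real algebraic curve in $\PP^n$. In the plane, Klein's formula is used in \cite{Blo} to trade the flexes for the bitangents with conjugate tangency points. Here, including the non-real points in $E(s)$ has the same effect in every dimension.

We first define $\rho(\CCC)$ without any genericity assumption. Consider the Fibonacci polynomials
$$P_{-1}=0,\qquad P_0=1,\qquad P_{\delta+1}=P_\delta+z^2P_{\delta-1},$$
so that $P_\delta=\sum_{0\leqslant i\leqslant\delta/2}\binom{\delta-i}{i}z^{2i}$. For a real hyperplane $H=\{s=0\}$ and $p\in Y$, we set
$$G_p=\begin{cases}P_\delta+\epsilon_pzP_{\delta-1}&\text{if }p\in S,\ v_p=2\delta,\\ P_\delta&\text{if }p\in S,\ v_p=2\delta+1\geqslant1,\\ 1&\text{if }p\in S,\ v_p=-1,\\ P_{v_p}&\text{if }p\notin S.\end{cases}$$
We then define
$$\mult(H)=\eta(s)\,[z^n]\prod_{p\in Y}G_p,\qquad\rho(\CCC)=\int_{\PP(V)}\mult(H)\dchi(H).$$

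The degree of $G_p$ is at most $\lfloor v_p/2\rfloor$ at a real point with $v_p\geqslant0$, and is $2\lfloor v_p/2\rfloor$ at a conjugate pair. So $\mult(H)=0$ unless $H$ is \textit{$n$-tangent}, meaning that $\gamma^*H\geqslant2D$ for an effective divisor $D$ of degree $n$ on $X(\CC)$. When there are finitely many real $n$-tangent hyperplanes, $\rho(\CCC)$ is the sum of their multiplicities.

A simple tangency gives the factor $1+\epsilon_pz$ at a point of $S\setminus Z$, and $1+z^2$ at a conjugate pair. Thus, if $H$ is simply tangent at $n$ points outside $Z$ and transverse elsewhere, $\mult(H)$ is the product of $\eta(s)$ and of the $\epsilon_p$ at the real tangency points. This is the sign of the introduction, and the sign of \cite{LV,Blo} when $n=2$. In the plane, an ordinary flex counts for $0$, and a line with a single affine contact of order four counts for $1$.

\begin{theo}\label{theo-algebraic}
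For a real algebraic curve $\CCC$ of degree $d$ and genus $g$ in $\PP^n$,
$$\rho(\CCC)=\sum_{0\leqslant j\leqslant n/2}\kappa_j\,w_{n-2j},\qquad\text{where}\quad\sum_{j\geqslant0}\kappa_jt^j=(1+t)^g(1-t)^{\,n-1-\frac{d-a}2}.$$
\end{theo}

\begin{proof}
We take $\alpha=1$ and $\beta=0$, and make the change of variable $z=u/(1-u^2)$. The identity $B_{\delta+1}=(1-u^2)B_\delta+u^2B_{\delta-1}$ gives by induction
$$B_\delta=(1-u^2)^\delta P_\delta(z).$$
With \eqref{eq-F}, we deduce that $\Psi_p=(1-u^2)^{v_p/2}G_p(z)$ in each of the three cases of Proposition \ref{prop-product}. Likewise $B_{v_p}=(1-u^2)^{v_p}G_p(z)$ for $p\notin S$. A non-zero $s\in V$ has $d$ zeros on $X(\CC)$, so
$$\sum_{p\in S}v_p+2\sum_{p\notin S}v_p=d-a .$$
Writing $b=(d-a)/2$, we obtain
$$E(s)=(1+u^2)^{1-g}(1-u^2)^b\prod_{p\in Y}G_p(z),$$
where the first two factors do not depend on $s$.

For any power series $G$, the invariance of the residue gives
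$$[z^n]G=\Res_{z=0}\frac{G\,dz}{z^{n+1}}=[u^n]\ (1+u^2)(1-u^2)^{n-1}\,G\!\left(\frac u{1-u^2}\right).$$
Therefore
$$\mult(H)=\eta(s)\,[u^n]\,(1+u^2)^g(1-u^2)^{n-1-b}E(s)=\sum_j\kappa_j\,\eta(s)\,[u^{n-2j}]E(s).$$
Finally, $\omega(\mu)$ is zero if $\mu$ has a term of weight zero, and is $u^{|\mu|}$ otherwise. Proposition \ref{prop-duality} thus says that $\int_{\PP(V)}\eta(s)[u^k]E(s)\dchi=w_k$ for all $k\equiv n\bmod2$, including $k=0$ when $n$ is even. Integrating $\mult(H)$ gives the result.
\end{proof}

\begin{expl}
For a plane curve with arbitrary singularities, we get
$$\rho(\CCC)=g-1+\frac{d-a}2+w_2 .$$
For a nodal curve in general position, $w_2$ is computed as in Example \ref{ex-plane}, and each solitary real node adds $1$. This is \cite[Proposition 4.4]{Blo}. For a generic smooth curve, $g=\binom{d-1}2$ and we find \cite[Theorem 4.1]{Blo}:
\begin{equation}\label{eq-smooth}
\rho(\CCC)=\frac{d(d-2)}2+\frac{a(a-2)}2-\sum_T(|\RR\CCC\cap T|-1).
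\end{equation}
As a non-generic case, take the deltoid, for which $d=4$ and $g=a=0$. Each of its three cusps gives a relation $f_1=0$ of sign $-1$, so $w_2=3$ and $\rho=4$. Indeed, the $2$-tangent lines are the line at infinity and the three lines joining two cusps, each of multiplicity $1$.
\end{expl}

\begin{expl}
For $n=4$, with $b=(d-a)/2$, the formula reads
$$\rho(\CCC)=\binom g2+g(b-3)+\binom{b-2}2+(g+b-3)\,w_2+w_4 .$$
Suppose that $\CCC$ is embedded, has no real point, and has finitely many real $4$-tangent hyperplanes, each simply tangent at four points and transverse elsewhere. All signs are then positive, so the actual number of these hyperplanes is
$$\binom g2+g\left(\frac d2-3\right)+\binom{d/2-2}2-\chi(R_4).$$
\end{expl}

\begin{expl}
Let $\CCC$ be a canonical curve of odd genus $g=n+1$, and let $s_\infty$ be a differential without real zeros, which we use to orient $S$. By Serre duality, the distributions vanishing on $V$ are the $s\mapsto\sum\Res(\varphi s)$, where $\varphi$ is a real rational function, unique up to adding a constant. The weight is $k=\deg\varphi$. Looking at each pole, one sees that the sign is $(-1)^{(k-k')/2}$, where $k'$ is the topological degree of $1/\varphi:S\to\RR P^1$. The group $\mathrm{PSL}_2(\RR)$ acts freely on the non-constant $\varphi$ and preserves $k$ and $k'$. Hence, for even $k>0$, the set $R_k$ is fibered in circles on which the sign is constant, and $w_k=0$. We get
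$$\rho(\CCC)=[t^{(g-1)/2}]\,\frac{(1+t)^g}{1-t}=2^{g-1}.$$
This is the situation studied by Kummer \cite{Kum} through the $2$-torsion of the Jacobian. For $g=3$ it is the count of \cite{LV}.
\end{expl}

We finish with the possible values of $\rho$. In the next statement, the two bounds are direct consequences of Blomme's formula \eqref{eq-smooth}, and the lower one appears in \cite{Blo}. What we add is that every value occurs.

\begin{prop}\label{prop-range}
Let $d\geqslant2$ and $0\leqslant a\leqslant d$ with $a\equiv d\bmod 2$, and let $\bar d\in\{0,1\}$ be the parity of $d$. On generic smooth plane curves of degree $d$ with $a$ real points at infinity, the values of $\rho$ are exactly the even integers such that
$$\frac{(d-a)(d-a-2)}2\leqslant\rho\leqslant\frac{d(d-2)}2+\frac{a(a-2)}2-a\bar d .$$
As $a$ varies, these are the even integers from $0$ to $d(d-2-\bar d)$.
\end{prop}

\begin{proof}
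For each asymptote $T_i$, the number $r_i=|\RR\CCC\cap T_i|-1$ belongs to $\{\bar d,\bar d+2,\dots,d-2\}$. By \eqref{eq-smooth}, it suffices to realize every sequence $r_1,\dots,r_a$ in this set. Take coordinates with $H_\infty=\{x_0=0\}$ and a general linear form $\ell$, and put
$$Q=\ell^{\,\bar d}\prod_{j=1}^{\lfloor d/2\rfloor-1}(x_1^2+x_2^2-j^2x_0^2).$$
Choose general lines $T_i=\{\ell_i=0\}$ such that $T_i$ meets exactly $\lfloor r_i/2\rfloor$ of these concentric circles. The curve
$$\ell_1\cdots\ell_a\,(x_1^2+x_2^2)^{(d-a)/2}+x_0^2\,Q=0$$
has $a$ real points at infinity. At these points it is smooth and transverse to $H_\infty$, with tangents $T_i$. On $T_i$ its equation restricts to $x_0^2Q$, which has a double zero at infinity and exactly $r_i$ other real zeros, all simple. These properties persist under a small perturbation that makes the curve smooth and generic. For the last claim, the interval for $a=d$ contains the other ones.
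\end{proof}

For generic nodal plane curves with no real point at infinity, reducible or not, $w_2$ is a number of nodes. Hence $\tau$ and $\rho$ are non-negative for such curves. This does not extend to higher even dimensions.

\begin{theo}\label{theo-negative}
Let $n\geqslant4$ be even. For every $M\geqslant1$, there is a union $\CCC$ of $nM$ real rational normal curves in general position in $\PP^n$, with no real point at infinity, such that both $\rho(\CCC)$ and $\tau(\RR\CCC)$ are equal to $-2M^n+O(M^{n-1})$.
\end{theo}

\begin{proof}
We first consider $n$ round circles in $\RR^{n-2}\times\RR^2$. The $i$-th one lies in $\{x_i\}\times\RR^2$, with center $(x_i,y_i)$ and radius $r_i$. Assume that the $x_i$ affinely span $\RR^{n-2}$, and let $(\lambda_i)$ be their affine dependence, which is unique up to a factor. A hyperplane containing a tangent line of each circle has an equation $A(x)+\langle\theta,y\rangle=0$ with $A$ affine. Here $\theta\neq0$ because the $x_i$ span, so we may take $|\theta|=1$. The hyperplane is tangent to the $i$-th circle with sign $\epsilon_i$ if and only if $A(x_i)+\langle\theta,y_i\rangle=\epsilon_ir_i$. These $n$ equations have a solution $A$, necessarily unique, if and only if
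\begin{equation}\label{eq-circles}
\Big\langle\theta,\sum\lambda_iy_i\Big\rangle=\sum\epsilon_i\lambda_ir_i .
\end{equation}
Simple solutions of \eqref{eq-circles} are transverse solutions of the $2n$ tangency equations on the compact manifold $\PP(V)\times(S^1)^n$. So if all solutions are simple, the signed count of common tangent hyperplanes is unchanged by a $C^2$-small perturbation of the circles.

Choose $x_1,\dots,x_n$ so that any $n-1$ of them are affinely independent and exactly two of the $\lambda_i$ are negative. This is possible because $n\geqslant4$. Take $r_i=1$, and choose the $y_i$ so that
$$\sum|\lambda_i|-2\min|\lambda_i|<\Big|\sum\lambda_iy_i\Big|<\sum|\lambda_i| .$$
Then \eqref{eq-circles} has no solution for $\epsilon=\pm(\sgn\lambda_i)_i$, and two simple solutions for every other $\epsilon\in\{\pm1\}^n$. The pairs $(\theta,\epsilon)$ and $(-\theta,-\epsilon)$ give the same hyperplane. The sum of $\prod\epsilon_i$ over all $\epsilon$ vanishes, so the signed count is $-2\prod\sgn\lambda_i=-2$.

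Now replace the $i$-th circle by a cluster of $M$ circles, with centers $(x_i+t\xi_{ij},y_i)$ and radii $r_{ij}$ close to $1$, where the $\xi_{ij}$ are general and $t>0$ is small. Each of the $M^n$ choices of one circle per cluster has signed count $-2$. Consider any other set of $n$ circles, which must miss a cluster. By Cramer's rule, its dependence $\lambda(t)$ can be taken polynomial in $t$, with $\lambda(0)\neq0$. Any $n-1$ of the $x_i$ are independent, so the coefficients of $\lambda(0)$ sum to zero on each cluster. The left-hand side of \eqref{eq-circles} thus tends to $0$ with $t$, uniformly in $\theta$. For general radii, the right-hand side has a non-zero limit for every $\epsilon$. Hence, for small $t$, none of these sets has a common tangent hyperplane.

Finally, perturb the parametrization of each circle among trigonometric polynomials of degree at most $n/2$, so that it becomes a rational normal curve. For such a curve, the complex hyperplanes with at most $n-k$ distinct intersection points form a variety of codimension $k$, empty if $k\geqslant n$. Move each curve by a general real projective transformation close to the identity. By Kleiman's theorem \cite{Kle}, these varieties then meet properly. So $\RR\CCC$ is generic, and $\CCC$ has finitely many $n$-tangent hyperplanes, each simply tangent at $n$ points and transverse elsewhere.

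A real hyperplane tangent to $n$ distinct components has a single tangency point on each, which is therefore real. These hyperplanes contribute $-2M^n$ to both counts. Any other hyperplane contributing to $\rho$ or $\tau$ is tangent to at most $n-1$ components, and its contribution has absolute value at most $1$. By B\'ezout's theorem, each set of components gives a number of such hyperplanes bounded in terms of $n$. Their total contribution is thus $O(M^{n-1})$.
\end{proof}

\end{document}
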